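\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Zero Divisors of Length Three and Four in Rational Group Rings:\\
A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The length of an element of a group ring is the size of its support. Schweitzer
proved that if two non-zero elements of the rational group ring of a torsion-free
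group have product zero, and one of them has length~$3$ or~$4$, then the other has
length at least~$17$ or~$8$, respectively. His proof, like every later proof of
these bounds known to us, depends on a computer enumeration. We prove the theorem by
hand. The main tool is a large finite subset of the group that cannot be enlarged
without increasing its boundary. We show that a short annihilated element would
allow such an enlargement.
\end{abstract}

\section{Introduction}

The group ring~$K[G]$ of a group~$G$ over a field~$K$ consists of the finite sums
$\alpha=\sum\alpha(g)g$, multiplied according to the group law. The \emph{support}
of~$\alpha$ is the set of all~$g$ with $\alpha(g)\neq0$, and its size is the
\emph{length} of~$\alpha$. An element~$g$ of finite order $k>1$ produces the zero
divisors $1-g$ and $1+g+\dots+g^{k-1}$. A classical problem asks whether zero
divisors can exist without torsion.

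\begin{conjecture}[Kaplansky]
If~$G$ is torsion-free, then~$K[G]$ is a domain.
\end{conjecture}

The conjecture holds for large classes of groups, among them the elementary amenable
ones~\cite{KLM}. Counterexamples were recently announced over~$\F_2$ by
OpenAI~\cite{OpenAI} and in odd characteristic by Ivanov~\cite{Ivanov}. In
characteristic zero the problem is open~\cite[Question~10.1]{LM}.

Schweitzer~\cite{Schweitzer} studied the conjecture for elements of small length and
obtained the following result.

\begin{theorem}[Schweitzer]\label{thm:main}
Let~$G$ be a torsion-free group, and let $\alpha,\beta\in\Q[G]$ be non-zero elements
with $\alpha\beta=0$. Then
\begin{enumerate}
\item both lengths are at least~$3$,
\item if one length is~$3$, then the other is at least~$17$, and
\item if one length is~$4$, then the other is at least~$8$.
\end{enumerate}
\end{theorem}

He excluded the length combinations up to $(3,6)$ and $(4,4)$ by hand. For the full
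statement he enumerated the possible patterns of cancellation over~$\F_2$. This took
more than thirty hours of processor time and left over twenty thousand group
presentations to be settled with GAP. Dykema, Heister and Juschenko~\cite{DHJ}
independently carried out related computations. Over~$\F_2$, the bounds were later
raised to~$20$ by Abdollahi and Taheri~\cite{AT} and to~$9$ by Abdollahi and
Jafari~\cite{AJ4}. Nielsen and Soelberg~\cite[Theorem~1.4]{NS} obtained~$19$
and~$14$ for any pair of sets without a unique product. All these proofs use a
computer. The work closest to ours in method is~\cite{AJ}, where Hamidoune's
isoperimetric method~\cite{Hamidoune,HLS}, together with GAP, gives the bound~$12$
for length three over every field.

Here we prove Theorem~\ref{thm:main} without a computer. Rather than list the
patterns of cancellation, we compare the right translates of the support of~$\beta$.
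If~$\beta$ is as short as possible, two translates cannot overlap much. On the other
hand, a translate has so small a boundary that it can be attached to a finite set at
no cost once a few of its points lie in that set. We show that this process would
never stop, which is impossible in a non-abelian torsion-free group.

Several ingredients are borrowed. Reduction modulo a prime, the cubic graph attached
to an element of length three, and the use of solvable Baumslag-Solitar groups to
exclude its triangles are from~\cite{Schweitzer}. The relations carried by its
$4$-cycles were tabulated in~\cite{AT,AJ}. The reduction to coefficients~$\pm1$ is
from~\cite{AT3}, and norm estimates were applied to zero divisors in~\cite{AM}. Our
rigid sets are a variant of Hamidoune's fragments, and the bound on overlaps is the
usual minimum weight argument of coding theory. We reprove what we need. The only
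outside theorem used is Schur's: a group whose center has finite index has a finite
commutator subgroup, and so is abelian if it is torsion-free.

\paragraph{Structure of the paper:} Section~\ref{sec:rigid} introduces translates
and rigid sets. Section~\ref{sec:relations} rules out certain relations among the
elements of the support. Section~\ref{sec:comb} treats the lengths three and four
and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the
scope of the proof.

\section{Translates and rigid sets}\label{sec:rigid}

From now on~$G$ is torsion-free. Hence no non-empty finite set is mapped into itself
by left or right multiplication with an element other than~$1$. We say that~$\alpha$
\emph{annihilates}~$\beta$ if $\alpha\beta=0$ and $\beta\neq0$. The
anti-automorphism induced by $g\mapsto g^{-1}$ lets us interchange the roles of the
two factors.

\begin{lemma}\label{lem:two}
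Over any field, an element of length~$1$ or~$2$ annihilates nothing. If
$\alpha\in\Z[G]$ has length~$3$, has coprime coefficients and annihilates some
element, then its coefficients are~$\pm1$.
\end{lemma}

\begin{proof}
Length~$1$ is clear. If $(1+\lambda g)\beta=0$ with $\lambda\neq0$, then
$g\supp\beta=\supp\beta$, so $g=1$ or $\beta=0$. For the second claim, scale the
annihilated element to have coprime integer coefficients. Reduction modulo a prime
dividing a coefficient of~$\alpha$ would contradict the first claim.
\end{proof}

Suppose that~$\alpha$ has support $A=\{a_1,\dots,a_n\}$ and annihilates~$\beta$.
Multiplying~$\alpha$ on the left by a group element changes neither this fact nor the
quotients~$a_i^{-1}a_j$, so we may assume that any chosen~$a_i$ equals~$1$. The parts
of~$\beta$ on the right cosets of~$\langle A\rangle$ are annihilated separately, so
we may also assume $G=\langle A\rangle$. We keep these assumptions throughout.
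Then~$G$ is not abelian, since group rings of torsion-free abelian groups over a
field are domains.

We call the elements of~$G$ \emph{points} and the sets
$\{a_1^{-1}c,\dots,a_n^{-1}c\}$ with $c\in G$ \emph{lines}. The point~$a_i^{-1}c$ has
\emph{position}~$i$ on this line. Each point lies on~$n$ lines, one for each
position, and right multiplication preserves lines and positions. A finite set~$X$
meets exactly~$|AX|$ lines. Put
\[
\partial X=|AX|-|X|=|AX\setminus X|.
\]

\begin{definition}
A finite set~$F$ is \emph{rigid} if $\partial F'>\partial F$ for every finite
set~$F'$ that properly contains~$F$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Every finite subset of~$G$ is contained in a rigid set.
\end{lemma}

\begin{proof}
Among the finite sets containing the given one, consider those for which~$\partial$
takes its least value~$d$. A maximal such set is rigid. If there is none, these sets
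include a strictly increasing chain $F_1\subset F_2\subset\cdots$. Let~$E$ be its
union.

Let $1\neq a\in A$. Each coset~$\langle a\rangle c$ that meets~$F_j$ contains a point
of $aF_j\setminus F_j$. Hence~$E$ meets at most~$d$ cosets of~$\langle a\rangle$.
Also $|a^{-1}F_j\setminus F_j|=|aF_j\setminus F_j|\leq d$, so $a^{\pm1}E\setminus E$
is finite. It follows that $gE\setminus E$ is finite for every $g\in G$.

Choose an infinite set $E_0\subseteq E$ that lies in a single coset
of~$\langle a\rangle$ for each $a\in A\setminus\{1\}$. The intersection~$C$ of these
cyclic groups is then infinite and central, and $E_0\subseteq Cc$ for some~$c$. For
every $g\in G$, the set $gE_0\subseteq Cgc$ meets~$E$. Thus every coset
of~$\langle a\rangle$ meets~$E$. So~$\langle a\rangle$, and with it~$C$, has finite
index. By Schur's theorem~$G$ is abelian, a contradiction.
\end{proof}

Now work over~$\F_2$. Let~$B$ be the support of a shortest element~$\beta$
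annihilated by~$\alpha$, and put $m=|B|$. We may assume $1\in B$. The equation
$\alpha\beta=0$ says that every line meets~$B$ in an even number of points. A
\emph{translate} is a set~$Bg$, and exactly~$m$ translates pass through each point.
For $g\neq1$ the element $\beta+\beta g$ is also annihilated, so it has length at
least~$m$. Therefore
\begin{equation}\label{eq:overlap}
\text{two different translates have at most $m/2$ points in common.}
\end{equation}
Let~$\mu_{ij}$ be the number of lines on which the points in positions~$i$ and~$j$
both belong to~$B$. This is also the number of translates that contain the points in
positions~$i$ and~$j$ of a given line.

Fix a rigid set $F\supseteq BB^{-1}$. A translate is \emph{inner} if it lies in~$F$
and \emph{outer} otherwise. A point is \emph{deep} if all translates through it are
inner. For a subset~$Z$ of a translate~$B'$, let~$e(Z)$ be the number of lines that
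meet~$B'$ in a non-empty subset of~$Z$, and put $\cost(Z)=e(Z)-|Z|$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item[(a)] For any positions $i\neq j$, some line has a deep point in position~$i$
and a point that is not deep in position~$j$.
\item[(b)] Let $B_1,\dots,B_k$ be outer translates, and let
$Z_j=B_j\setminus(F\cup B_1\cup\dots\cup B_{j-1})$. Then
$\cost(Z_1)+\dots+\cost(Z_k)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of deep points contains~$1$ and is finite, so it is not closed under left
multiplication by~$a_j^{-1}a_i$. This gives~(a). For~(b), attach the translates
to~$F$ one at a time. Step~$j$ adds~$|Z_j|$ points and at most~$e(Z_j)$ lines,
and~$\partial$ must increase overall.
\end{proof}

\section{Baumslag-Solitar groups and central elements}\label{sec:relations}

Call~$G$ \emph{tame} if it is abelian, or is generated by elements~$s,t$ with
$tst^{-1}=s^k$ for some $k\neq0$. In particular,~$G$ is tame if it is generated by
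elements $u,v$ with $u^2=v^k$ and $|k|\leq2$. Indeed, it is cyclic when $|k|\leq1$,
and $u^2=v^2$ implies that~$v$ conjugates~$uv^{-1}$ to its inverse.

\begin{lemma}\label{lem:tame}
The group ring of a tame torsion-free group over a field~$K$ is a domain.
\end{lemma}

\begin{proof}
Let $tst^{-1}=s^k$. The increasing union $N=\bigcup_{j\geq0}t^{-j}\langle s\rangle
t^{j}$ is an abelian normal subgroup, on which~$t$ acts by taking $k$th powers. If no
positive power of~$t$ lies in~$N$, then~$K[G]$ is a skew Laurent polynomial ring over
the domain~$K[N]$, and so is a domain. If $t^j\in N$ with $j>0$, then $t^j=t^{jk}$.
Hence $t=1$ or $k=1$, and~$G$ is abelian.
\end{proof}

So our group $G=\langle A\rangle$ is not tame. In characteristic zero we can exclude
a few more relations.

\begin{lemma}\label{lem:central}
Let $\alpha\in\Z[G]$ have length~$3$ and coefficients~$\pm1$, and suppose that it
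annihilates some $\beta\in\Z[G]$.
\begin{enumerate}
\item[(a)] No element $(a_i^{-1}a_j)^2$ with $i\neq j$ is central in~$G$.
\item[(b)] If $\alpha=1-x-y$, then $x^3(xy)^2\neq1$ and $x^3y^3\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\neq1$ be central, and put $\Lambda=\Q[G]/(z+1)$. Representatives of the cosets
of~$\langle z\rangle$ form a basis of~$\Lambda$, which we declare orthonormal. Left
multiplication by a group element permutes this basis up to sign, so it is an
isometry. Divide~$\beta$ by~$z+1$ as often as possible, and let~$f$ be the image of
the result in~$\Lambda$. Then $f\neq0$ and $\alpha f=0$.

(a) Normalize~$\alpha$ to $1\pm g\pm h$ with $g=a_i^{-1}a_j$, and suppose that
$z=g^2$ is central. On~$\Lambda$ we have $g^{-1}=-g$, so $\langle gf,f\rangle=0$.
Hence $\|f\|^2=\|hf\|^2=\|(1\pm g)f\|^2=2\|f\|^2$, which is absurd.

(b) Either relation makes $z=x^3$ central. On~$\Lambda$, the operator
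$Q=1-x-x^{-1}=1-x+x^2$ is symmetric and satisfies $Q^2=3Q$. Since
\[
\langle Qf,f\rangle=\|(1-x)f\|^2-\|f\|^2=\|yf\|^2-\|f\|^2=0,
\]
we get $Qf=0$. Thus $yf=(1-x)f=x^{-1}f$, that is, $xyf=f$. The relation $x^3(xy)^2=1$
would now give $-f=f$.

If $x^3y^3=1$, then $y^3=-1$ on~$\Lambda$, and by symmetry also $yxf=f$. Together
with $x^2f=xf-f$ and $yf=f-xf$, this shows that the span of~$f$ and~$xf$ is invariant
under~$G$. It involves only finitely many cosets of~$\langle z\rangle$.
So~$\langle z\rangle$ has finite index and~$G$ is abelian, a contradiction.
\end{proof}

\section{Combinatorial considerations}\label{sec:comb}

\subsection{Elements of length three}\label{sec:three}

Let $\alpha\in\F_2[G]$ have length~$3$, and use the notation of
Section~\ref{sec:rigid}. A line that meets~$B$ does so in two points. These lines are
the edges of a cubic graph~$\Gamma$ on~$B$, which is connected because~$m$ is
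minimal. In particular~$m$ is even. Every translate carries a copy of~$\Gamma$, in
which~$e(Z)$ is the number of edges inside~$Z$. From $\mu_{12}+\mu_{13}=m$ and the
two similar equations we get $\mu_{ij}=m/2$.

\begin{lemma}\label{lem:girth}
The graph~$\Gamma$ has girth at least~$4$, and $m\geq8$. If~$\alpha$ is the reduction
of an element as in Lemma~\ref{lem:central}, then~$\Gamma$ has girth at least~$5$.
\end{lemma}

\begin{proof}
A cycle of length $\ell\leq4$ gives a relation
$a_{i_1}^{-1}a_{i_2}a_{i_3}^{-1}\cdots a_{i_{2\ell}}=1$ in which cyclically
consecutive indices differ. Some index occurs at most twice. Let it be~$3$, and
normalize $(a_1,a_2,a_3)=(1,g,h)$. Between the occurrences of~$h$, the indices~$1$
and~$2$ alternate. If~$h$ does not occur, then $g^\ell=1$. If it occurs once,
then~$G$ is cyclic. If it occurs twice with opposite exponents, then
$hg^kh^{-1}=g^l$ with $k,l\neq0$ and $|k|+|l|\leq3$, so~$G$ is tame.

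We may therefore assume that the relation is $hg^khg^l=1$, that is,
$(hg^k)^2=g^{k-l}$. The powers~$g^k$ and~$g^l$ come from two alternating stretches of
odd lengths with sum~$2\ell-2$. A stretch of length $1$, $3$ or~$5$ has its exponent
in $\{0,-1\}$, $\{1,-2\}$ or $\{2,-3\}$, respectively. As~$G$ is not tame,
$|k-l|\geq3$. This forces $\ell=4$ and leaves the relations
\[
h^2=g^3,\qquad (hg^{-1})^2=g^{-3},\qquad (hg)^2=g^3.
\]
The first two make~$h^2$ or~$(g^{-1}h)^2$ central, which Lemma~\ref{lem:central}(a)
forbids. In the third case, $w=gh$ satisfies $w^2=g^3$ and $w\beta=(g+g^2)\beta$. Put
$\gamma=(1+w)\beta=(1+g+g^2)\beta$. Then
\[
(1+w)\gamma=(1+g^3)\beta=(1+g)\gamma .
\]
Lemma~\ref{lem:two} gives first $\gamma=0$ and then $\beta=0$. This proves both
claims about the girth.

It remains to exclude $m=6$. In that case three translates pass through two
collinear points $q,q'$. Each of them chooses one of two points on each of the four
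other lines through~$q$ or~$q'$. On each line two of the three choices agree, so some
two translates agree on two lines. As there are no triangles, they share four points,
contrary to~\eqref{eq:overlap}.
\end{proof}

For the rest of this subsection, assume that~$\Gamma$ has girth at least~$5$ and that
$m\leq16$. The girth gives $m\geq10$. Consider two lines through a point~$q$. Each
translate through~$q$ contains one further point of each, and each of the four
available points lies in~$m/2$ of these translates. So the four possible combinations
occur
\begin{equation}\label{eq:table}
u,\quad m/2-u,\quad m/2-u,\quad u
\end{equation}
times, where~$u$ depends only on the positions of~$q$ on the two lines.

\begin{lemma}\label{lem:paths}
All four combinations occur.
\end{lemma}

\begin{proof}
Let the positions of~$q$ be~$1$ and~$2$, and put $a=a_1^{-1}a_2$. The two lines
contain~$a^{-1}q$ and~$aq$, so we may take for~$u$ the number of $v\in B$ with
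$a^{-1}v,av\in B$. If $u=m/2$, the set $B\cap aB$ is closed under left multiplication
by~$a$, which is impossible.

Suppose $u=0$. Then~$B$ splits into $m/2\geq5$ \emph{dominoes} $\{v,av\}$. The points
$a_3^{-1}a_1v$ and $a_3^{-1}a_2av$ also belong to~$B$, and we say that they
\emph{guard} the ends~$v$ and~$av$. Every point of~$B$ guards exactly one end of one
domino, through the line on which it has position~$3$. Relative to the guard, there
are two possible locations for that domino. Hence the two dominoes guarded by the
ends of a given domino can be located in four ways, and two of our dominoes behave
alike.

So two different translates share a domino~$D$, the dominoes $D_1,D_2$ guarded by its
ends, and the six guards of these three dominoes. By the girth, no edge joins a domino
to itself except its own, and at most one edge joins two dominoes. Thus $D,D_1,D_2$
are distinct, and at most three of the six guards lie in their union. The translates
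share at least nine points, contrary to~\eqref{eq:overlap}.
\end{proof}

By Lemma~\ref{lem:cost}(a), fix a line $\{p,q,q'\}$ with~$p$ deep and~$q$ not deep.
An outer translate~$B'$ through~$q$ avoids~$p$, so it contains~$q'$. Let~$S(B')$
consist of $q,q'$ and their four other neighbors in~$B'$. Lemma~\ref{lem:paths} puts
each of these six points on a translate through~$p$, so $S(B')\subseteq F$. The set
$S(B')$ induces a tree and meets~$13$ edges. Therefore
\[
W(B')=B'\setminus S(B')\quad\text{has $m-6$ vertices and $3m/2-13$ edges.}
\]
By Lemma~\ref{lem:cost}(b), its subset $B'\setminus F$ has more edges than vertices.

\begin{lemma}\label{lem:sixteen}
We have $m=16$.
\end{lemma}

\begin{proof}
A subgraph with more edges than vertices contains two disjoint cycles or a theta
graph, that is, three internally disjoint paths with common ends. With girth~$5$, it
has at least seven vertices. So if $m<16$, then $m=14$, and $B'\setminus F$ has seven
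of the eight vertices of~$W(B')$ and all eight of its edges. The remaining vertex has
three neighbors in~$S(B')$. Two of them are adjacent to the same one of $q,q'$, which
gives a $4$-cycle.
\end{proof}

\subsection{Integral elements of length three}\label{sec:signs}

Suppose now that $\alpha\in\Z[G]$ has length~$3$ and annihilates an element
$\beta\in\Z[G]$ of length at most~$16$. We may assume that both have coprime
coefficients, so that those of~$\alpha$ are~$\pm1$. By Lemmas~\ref{lem:girth}
and~\ref{lem:sixteen}, the reduction of~$\alpha$ modulo~$2$ annihilates nothing of
length less than~$16$. Hence we can take $B=\supp\beta$ in the previous subsection,
with $m=16$. Up to normalization and sign,~$\alpha$ is $1+x+y$ or $1-x-y$.

\begin{lemma}\label{lem:plus}
The case $\alpha=1+x+y$ is impossible.
\end{lemma}

\begin{proof}
Adjacent vertices have opposite coefficients in~$\beta$. So~$\Gamma$ is bipartite and
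has girth at least~$6$. Let~$B'$ be an outer translate through~$q$. The four leaves of
the tree~$S(B')$ have eight distinct neighbors in~$W(B')$. Thus~$W(B')$ has eight
vertices of degree~$2$ and two of degree~$3$. It is too small to contain two disjoint
cycles, so it is a theta graph. No proper subset of it has more edges than vertices,
whence $B'\setminus F=W(B')$.

The three paths of~$W(B')$ have total length~$11$, so each has length at most~$5$. The
two neighbors $z_1,z_2\in W(B')$ of a leaf~$r$ are at distance at least~$4$
in~$W(B')$. They therefore lie on different paths, and deleting them leaves a forest.

Say that~$r$ is adjacent to~$q$; the case of~$q'$ is the same. We claim that~$B'$ is
the only translate containing $q,r,z_1$. Another one,~$B''$, would be outer and would
have~$r$ as a leaf. The third point of the line through~$r$ and~$z_2$ lies in~$F$,
because some translate contains $p,q,r$, and that translate is inner. Since
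$W(B'')$ avoids~$F$, we get $z_2\in B''$. So $W(B'')\setminus B'$ is a forest, and it
is non-empty by~\eqref{eq:overlap}. Attaching~$B'$ and then~$B''$ has cost at most
$1-1=0$, contrary to Lemma~\ref{lem:cost}(b). The claim follows, and it holds for~$z_2$
too.

Let~$r$ have position~$i$ on the line joining it to~$q$ or~$q'$. The claim shows that
the numbers~\eqref{eq:table} are $1,7,7,1$, in some order, for both pairs of positions
that contain~$i$. On the four lines leading to the leaves,~$q$ and~$q'$ take all three
positions, so~$i$ is not the same for all leaves. Hence the numbers are $1,7,7,1$ for
every pair of positions. In other words, of the eight translates through two collinear
points, seven make the same choice on any given further line through one of them.

Starting from two collinear points, follow these majority choices to four neighbors
and then to eight further points. At least four of the eight translates contain all
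four neighbors. Each of the eight further points is missed by at most one of these
four translates, so two of them together miss at most four. These two translates share
at least $2+4+4$ points, which are distinct by the girth. This
contradicts~\eqref{eq:overlap}.
\end{proof}

Now let $\alpha=1-x-y$, so that $\beta(c)=\beta(x^{-1}c)+\beta(y^{-1}c)$. For each
$c\in B$, exactly one of $x^{-1}c$ and $y^{-1}c$ lies in~$B$, and it has the same
coefficient as~$c$. Draw this edge as an arrow towards~$c$, labeled~$x$ or~$y$. The
other edges, which we call \emph{cross edges}, join vertices with opposite
coefficients. Since~$\Gamma$ is connected and the coefficients of~$\beta$ sum to zero,
the set~$B$ has a positive and a negative \emph{half} of eight vertices each.

A directed path from~$v$ to~$wv$ spells a word~$w$ in~$x$ and~$y$. Following the
arrows backwards, we find a directed cycle in each half, and it spells a cyclic word
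that equals~$1$ in~$G$. We may interchange~$x$ and~$y$ at will. In arguments that only
concern the group we may also reverse all words, since this amounts to replacing~$x$
and~$y$ by their inverses.

\begin{lemma}\label{lem:words}
A non-empty cyclic word in $x,y$ of length at most~$7$ that equals~$1$ is one of
\[
r_1=x^4y^3,\qquad r_2=x^3y^2xy,\qquad r_3=x^3yxy^2,
\]
or one of the words $r_1',r_2',r_3'$ obtained from these by interchanging~$x$
and~$y$.
\end{lemma}

\begin{proof}
We may assume that~$y$ occurs at most as often as~$x$. It must occur at least twice,
since~$G$ is torsion-free and not cyclic. If it occurs twice, the relation is
$(yx^k)^2x^{l-k}=1$ with $0\leq k\leq l$ and $k+l\leq5$. For $l-k\leq2$ the group is
tame, and for $k=0$ the element~$y^2$ is central, contrary to
Lemma~\ref{lem:central}(a). The remaining case $(k,l)=(1,4)$ is excluded by
Lemma~\ref{lem:central}(b).

If~$y$ occurs three times, the words other than $r_1,r_2,r_3$ are, up to reversal,
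\[
(xy)^3,\qquad x(xy)^3,\qquad x^2y^2xy,\qquad x^3y^3,\qquad (x^2y)^2y.
\]
The first two make~$G$ cyclic. The third says $x(xy)x^{-1}=(xy)^{-2}$, so~$G$ is tame.
The fourth is excluded by Lemma~\ref{lem:central}(b). In the last case both~$y$
and~$x^2$ are powers of~$x^2y$, so~$x^2$ is central.
\end{proof}

Each half is therefore a directed octagon, or a directed heptagon with one
\emph{pendant} vertex attached by an arrow from a \emph{fork}. A pendant vertex has
two cross edges, a fork has none, and every other vertex has one. By
Lemma~\ref{lem:paths} some vertex has two cross edges, so at least one of the two
cycles is a heptagon.

\begin{lemma}\label{lem:subwords}
If both cycles are heptagons, they have no common subword of length~$5$. If one is an
octagon, then its eight subwords of length~$4$ are distinct and do not occur in the
heptagon.
\end{lemma}

\begin{proof}
Two different paths along the cycles that spell the same word of length $k\leq5$ give
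two different translates with a common directed path $v_0,\dots,v_k$. Let~$I$ be the
set of $i<k$ for which~$v_i$ is a fork in neither translate. For $i\in I$, the cross
edge at~$v_i$ leads to the same point~$w_i$ in both translates, and~$w_i$ lies in the
half opposite to the path. Two of the~$w_i$ can coincide only at a point that is
pendant in both translates, so there is at most one coincidence.

If some~$w_i$ is pendant in neither translate, then its successor on the cycle is the
same in both. Repeating this step for as long as we stay among the~$w_j$, we reach a
further common point, because the cycle has more than~$|I|$ vertices.

It follows that for $|I|\geq3$ there are at least $k+1+|I|$ common points. This
gives~$9$ for two heptagons ($k=5$, $|I|\geq3$) and for two paths on the octagon
($k=4$, $|I|=4$). If one path lies on the heptagon and one on the octagon, then $k=4$
and $|I|\geq3$. Here the~$w_i$ are distinct, since in one translate they lie on the
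octagon, and at most one of them is pendant in the other. So there are at least
$5+3+1$ common points. Each case contradicts~\eqref{eq:overlap}.
\end{proof}

\begin{lemma}\label{lem:minus}
The case $\alpha=1-x-y$ is impossible.
\end{lemma}

\begin{proof}
Suppose that both cycles are heptagons. The word~$r_1$ shares $x^3y^2$ with~$r_2$
and~$r_1'$, and shares $y^3x^2$ with~$r_2'$. The word~$r_2$ shares $yx^3y$ with~$r_3$
and $y^2xyx$ with~$r_3'$. Up to the two symmetries, Lemma~\ref{lem:subwords} leaves
only the pair $r_2$ and $r_2'=y^3x^2yx$.

Suppose that one cycle is an octagon. Up to symmetry, the heptagon spells~$r_1$
or~$r_2$. This leaves nine words of length~$4$ for the octagon. For~$r_1$ it cannot
use~$y^4$, which would be followed by~$y^4$ or by~$y^3x$. Likewise, for~$r_2$ it cannot
use~$x^4$. So it uses all of the other eight, and they fit into a single cycle in only
one way:
\begin{align*}
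r_1:&\quad xxyx,\ xyxy,\ yxyy,\ xyyx,\ yyxy,\ yxyx,\ xyxx,\ yxxy;\\
r_2:&\quad yyyy,\ yyyx,\ yyxx,\ yxxy,\ xxyx,\ xyxy,\ yxyy,\ xyyy.
\end{align*}
The octagon spells $(xy)^2(yx)^2$ in the first case and $y^4x^2yx$ in the second.

Two systems of relations remain. Put $w=xy$ and $v=yx$. If $x^4y^3=w^2v^2=1$, then
conjugation by either of~$x,y$ inverts~$w^2$, and hence so does conjugation by
$x^4y^3=1$. Thus $w^4=1$, and~$G$ is cyclic.

Otherwise $x^{-3}=y^2xy$ and $x^{-2}=yxy^k$ with $k\in\{3,4\}$. Then
$x\cdot y^2xy=yxy^k=y^2xy\cdot x$, which reads $wv=vy^{k-1}$ and $v^2=wy^{k-1}$.
Eliminating~$y^{k-1}$ gives $v^{-1}w=w^{-1}v$, that is, $(v^{-1}w)^2=1$. So $v=w$,
and~$G$ is abelian.
\end{proof}

\subsection{Elements of length four}\label{sec:four}

We return to~$\F_2$ and to the notation of Section~\ref{sec:rigid}. Suppose
that~$\alpha$ has length~$4$ and that $m\leq7$. Lemmas~\ref{lem:two}
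and~\ref{lem:girth}, with the factors interchanged, give $m\geq4$.

\begin{lemma}\label{lem:sidon}
The twelve quotients $a_i^{-1}a_j$ with $i\neq j$ are distinct. Consequently, two
points lie on at most one common line.
\end{lemma}

\begin{proof}
Suppose that $a_i^{-1}a_j=a_k^{-1}a_l=g$ for two different pairs. If the four indices
are distinct, then $\alpha=(a_i+a_k)(1+g)$, contrary to Lemma~\ref{lem:two}.
Otherwise, since $g^2\neq1$, we can normalize $\alpha=\sigma+h$ with
$\sigma=g^{-1}+1+g$. Then $h\beta=\sigma\beta$.

Split~$\beta$ into its non-zero \emph{pieces} on the right cosets
of~$\langle g\rangle$, and measure distances within a coset by exponents of~$g$. Since
$h\beta=\sigma\beta$, multiplication by~$h$ maps~$B$ into the same cosets. As~$G$ is
not tame, it maps no point into its own coset. For the same reason,
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{if two points lie in one coset and their images under~$h$ lie
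in one coset, then neither pair is at distance~$1$.}
\end{equation}

The \emph{excess} of a piece~$\pi$ is the length of~$\sigma\pi$ minus the length
of~$\pi$. The excesses are even and sum to zero, and~$\sigma\pi$ has length at
least~$2$. So the excess is at least~$0$ for pieces of length at most~$3$, and at
least~$-2$ for lengths~$4$ and~$5$. A piece without two points at distance~$1$ has
excess at least~$2$. Hence some piece has two such points, and by~\eqref{eq:split}
there are at least three pieces. The possible lengths are therefore $(2,2,2)$,
$(3,2,2)$ and $(4,2,1)$. In each case the pieces of length~$2$ have excess~$0$, so
they have the form $(1+g)c$.

For $(2,2,2)$ we get $\beta=(1+g)\beta_1$ with~$\beta_1$ of length~$3$. As
$\alpha(1+g)$ has length~$4$, this contradicts Lemma~\ref{lem:girth}. For $(3,2,2)$,
the first coset receives three points from the other two pieces, contrary
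to~\eqref{eq:split}.

For $(4,2,1)$ the first piece has excess~$-2$, so it is $(1+g+g^3+g^4)c$.
By~\eqref{eq:split}, each of the pairs $\{c,gc\}$ and $\{g^3c,g^4c\}$ sends one point
to each of the other two cosets. In the second coset the two images are at
distance~$3$. In the third they lie among three consecutive points, so they are at
distance~$2$. Thus $hg^kh^{-1}=g^{\pm3}$ and $hg^lh^{-1}=g^{\pm2}$, where $(k,l)$ is
$(3,3)$, $(4,2)$ or $(2,4)$. These relations force $2k=3l$, which fails in each case.
\end{proof}

Let~$t$ be the number of lines contained in~$B$. Then $\partial B=m-t$, and
$\sum_{j\neq i}\mu_{ij}=m+2t$ for each~$i$. These equations give $\mu_{12}=\mu_{34}$,
$\mu_{13}=\mu_{24}$ and $\mu_{14}=\mu_{23}$. Let $m_1\geq m_2\geq m_3$ be the three
values. On any line through a point~$q$, the other three points lie in $m_1$, $m_2$
and~$m_3$ translates through~$q$. We call these numbers their \emph{multiplicities}.

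By Lemma~\ref{lem:sidon}, a set of three points in a translate has cost at most~$0$,
and a set of one or two points has cost at most~$-1$. An outer translate~$B'$
therefore has at least four points outside~$F$, and at most three in~$F$. Moreover,
\[
0<\cost(B'\setminus F)=\partial B-\partial(B'\cap F),
\]
where $\partial\geq5$ for two points and $\partial\geq6$ for three. So
$|B'\cap F|\leq b$, where
\[
b=1\ \text{ if }\partial B\leq5,\qquad b=2\ \text{ if }\partial B=6,\qquad
b=3\ \text{ if }\partial B=7.
\]
Two different translates also share at most~$b$ points. Indeed, if $|B\cap Bg|>b$ with
$g\neq1$, then $B,Bg,Bg^2,\dots$ are inner by induction, although~$F$ is finite.

\begin{lemma}\label{lem:four}
An element of length~$4$ in~$\F_2[G]$ annihilates no element of length at most~$7$.
\end{lemma}

\begin{proof}
Since $m\geq4$ we have $m_1\geq2$, and so $b\geq2$. By Lemma~\ref{lem:cost}(a), choose
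a line~$L$ with a deep point~$p$ and a point~$q$ that is not deep, such that~$m_1$
translates contain both. The position of~$q$ on~$L$ can be prescribed. Let
$L_1,L_2,L_3$ be the other lines through~$q$, and call their points outside~$F$
\emph{exposed}. Every translate through~$q$ and an exposed point is outer. Every outer
translate through~$q$ contains an exposed point, since $b\leq3$. If $m_3\geq1$, then
$L\subseteq F$, because~$p$ is deep.

\emph{Case $\partial B=6$.} The translates through~$p$ and~$q$ are inner and share no
third point. If $m_1\geq3$ they cover $L_1,L_2,L_3$, so no point is exposed. Hence
$(m_1,m_2,m_3)=(2,2,2)$, and each~$L_i$ has at most one exposed point. An outer
translate through~$q$ already has two points on $L\subseteq F$, so it contains three
exposed points. These have multiplicity~$2$, so a second outer translate through~$q$
contains them too. This is impossible for $b=2$.

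\emph{Case $\partial B=7$.} Now $m=7$, $t=0$ and $m_1\geq3$. Two translates
through~$p$ and~$q$ agree on at most one~$L_i$. Suppose first that $m_3=0$. Then
translates through~$q$ use only two points besides~$q$ on each~$L_i$. If one of these
were exposed, the translates through~$p$ and~$q$ would all agree on its line, and there
could be only two of them. So $m_3\geq1$, and every outer translate through~$q$ has at
least two exposed points.

If $L_i$ and~$L_j$ both contain exposed points, the~$m_1$ translates through~$p$
and~$q$ use at most two points on each, and they use different pairs. Hence
$m_1\leq4$, and they use exactly two points on each of these lines. So each~$L_i$ has
at most one exposed point, and $(m_1,m_2,m_3)$ is $(4,2,1)$, $(3,3,1)$ or $(3,2,2)$.

We can arrange that
\begin{equation}\label{eq:rare}
\text{no translate through~$q$ has two points of multiplicity~$1$ on
$L_1\cup L_2\cup L_3$.}
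\end{equation}
Indeed, if $m_3=1<m_2$, exactly two lines meet~$B$ in positions $i,j$ with
$\mu_{ij}=1$. Only a translate that moves a common point of these two lines to~$q$ can
violate~\eqref{eq:rare}. There is at most one such point. If it exists, we prescribe
for~$q$ on~$L$ the position that this point has on one of the two lines.

If $m_1=4$, the translates through~$p$ and~$q$ use all four pairs above. Then every
exposed point has multiplicity~$1$, contrary to~\eqref{eq:rare}. Thus $m_1=3$.

Call an outer translate through~$q$ \emph{cheap} if it has exactly two exposed points.
It then has three points in~$F$ and four outside, and attaching it costs at most~$1$.
Two cheap translates share at most one point outside~$F$. For otherwise they share
exactly two, and attaching both costs at most $1-1=0$. Also, at most one translate
through~$q$ has three exposed points, as $b=3$. So different outer translates
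through~$q$ have different sets of exposed points.

A single outer translate through~$q$ would violate~\eqref{eq:rare}. Exactly two would
give exposed points of both multiplicities~$1$ and~$2$, which $m_1=3$ does not allow.
So there are three, say $B_1,B_2,B_3$, with $B_1$ and~$B_2$ cheap. Attach them in this
order. The first costs at most~$1$. The second adds three points and costs at
most~$0$. Outside~$F$, the third shares only exposed points with the first two, by the
bounds on overlaps just used. It therefore adds two points if it is cheap, and one or
two otherwise, so it costs at most~$-1$. This contradicts Lemma~\ref{lem:cost}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry it suffices to bound the length of~$\beta$ in terms of that of~$\alpha$.
Scale both elements to have coprime integer coefficients. The first statement is
Lemma~\ref{lem:two}, and the second follows from Lemmas~\ref{lem:plus}
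and~\ref{lem:minus}. For the third, reduce modulo~$2$. Both elements stay non-zero,
and~$\alpha$ now has length at most~$4$. By Lemmas~\ref{lem:two}, \ref{lem:girth}
and~\ref{lem:four}, the length of~$\beta$ is at least~$8$.
\end{proof}

\section{Summary and conclusion}\label{sec:conclusion}

The proof replaces the enumeration of group presentations by two constraints on the
translates of a shortest annihilated element: their overlaps are small, and attaching
them to a rigid set must increase its boundary. For length four the argument takes
place entirely over~$\F_2$. For length three it uses the rational numbers twice, in
Lemma~\ref{lem:central} and through the signs in Section~\ref{sec:signs}. It thus
proves Theorem~\ref{thm:main} in full, but it does not recover the bound~$17$
over~$\F_2$, which Schweitzer's computation also gives, or the larger bounds
of~\cite{AJ4,AT,NS}. Lemmas~\ref{lem:rigid} and~\ref{lem:cost} do not depend on the
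lengths involved and may be useful for those problems as well.

\end{document}
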